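# Relaxation of Multicritical Dynamical Triangulations to Topological Recursion

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitudes of multicritical dynamical triangulations (DT) and causal dynamical triangulations (CDT) are defined as infinite-time limits of a string field evolution. Fuji, Manabe and Watabiki treated this limit formally, and obtained the Chekhov-Eynard-Orantin topological recursion by choosing a one-cut solution and excluding extra poles. We remove these assumptions by analysing the evolution itself. In pure DT at every positive cosmological constant, and in an open set of couplings for every multicritical model, all amplitudes of all genera converge exponentially to those of topological recursion. In pure CDT at positive string coupling $g$, this convergence holds exactly when $g<g_c/\sqrt2$, where $g_c$ is the critical coupling of the matrix model. For the $m$-th multicritical DT with $m$ odd, the limit exists at the conformal couplings but is not the $(2,2m-1)$ minimal string.

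## 1 Introduction

Multicritical one-matrix models describe two-dimensional gravity coupled to the $(2,2m-1)$ minimal models [1]. Their loop equations also arise as stationarity conditions for a string field Hamiltonian $H$ [2,3], whose mode expansion was given in [4]. The causal theory [5] has a similar Hamiltonian [6] and multicritical extensions [7,8]. In each case an amplitude is defined by

$$\lim_{T\to\infty}\langle{\rm vac}|\,e^{-TH}\phi^\dagger_{\ell_1}\cdots\phi^\dagger_{\ell_N}|{\rm vac}\rangle .\tag{1.1}$$

Fuji, Manabe and Watabiki [9,10] showed that the stationary Schwinger-Dyson (SD) equations of these Hamiltonians have solutions generated by the Chekhov-Eynard-Orantin (CEO) recursion [11,12]. They extended this to further spectral curves in [13]. As stated in [10], the existence of (1.1) is not proved there. The one-cut form, its algebraic branch and the absence of extra poles are imposed. Since the initial state is fixed, however, these properties are decided by $H$.

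Earlier work on the evolution uses its relation to stochastic quantization [14]. Ambjørn, Sato and Watabiki [15] recently identified the pure CDT Hamiltonian with the Fokker-Planck Hamiltonian of the cubic matrix model. Allez and Dumaz [16] derived the planar Burgers equation for that model, used its characteristics, and found the static transition. They reinject eigenvalues that escape to infinity, and state long-time convergence as a conjecture. Planar convergence for a confining quartic double well is proved in [17]. These works do not determine (1.1) in higher genus or for DT, whose amplitudes are not given as moments of a probability measure.

The results of the present paper are as follows.

- **Pure DT** (Theorem 2.2). For every $\mu>0$, the limit exists at every genus and is given by the CEO recursion.
- **Multicritical DT and CDT** (Theorems 2.4 and 3.2). The same holds for every $m$ in an open set of couplings. The branch is selected by the orbit of the origin under an explicit polynomial vector field.
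- **Pure CDT** (Theorem 3.1). For $g>0$, convergence to the CEO amplitudes holds if and only if $g<g_c/\sqrt2$. Above this value the disk amplitude becomes singular at a finite time.
- **Conformal background** (Proposition 2.5). For every odd $m$, the limit exists and obeys the CEO recursion, but on a curve different from the minimal string curve. The minimal string solution of [10] is stationary, but it is not (1.1).

All statements hold genus by genus, and we do not sum the genus expansion. For $m\ge3$, one coupling is required to be small. We do not decide whether the minimal string is reached for even $m\ge4$.

Section 2 treats DT and Section 3 treats CDT. Appendix A proves that the CEO amplitudes are stationary. Appendices B and C contain the convergence proofs for the pure and multicritical models.

## 2 Dynamical Triangulation (DT)

### 2.1 Pure DT

#### 2.1.1 Formulation

We use a notation that covers all the models. Let $[\phi_k,\phi_n^\dagger]=\delta_{k,n}$ for $k,n\ge1$, with $\phi_k|{\rm vac}\rangle=0$, $\langle{\rm vac}|\phi_k^\dagger=0$ and $\langle{\rm vac}|{\rm vac}\rangle=1$.

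A model is specified by $r\in\{1,2\}$, constants $a,\epsilon$, and a Laurent polynomial $J$. For $k\le0$, the symbol $\phi_k^\dagger$ denotes the number defined by $J(z)=\sum_{k\le0}\phi^\dagger_kz^{-k-1}$. The Hamiltonian is

$$-H=a\sum_{\ell\ge1}\sum_{i+k=\ell-2r}\phi_i^\dagger\phi_k^\dagger\,\ell\phi_\ell+a\epsilon\sum_{n,\ell\ge1}\phi^\dagger_{n+\ell-2r}\,n\phi_n\,\ell\phi_\ell+\delta_{r,2}\Big(\frac\epsilon2\phi_4+\epsilon^2\phi_1^2\phi_2\Big).\tag{2.1}$$

For real cosmological constants $\mu_i$, put

$$P(\xi)=\xi^m-\sum_{i=2}^m(-1)^i\mu_i\,\xi^{m-i}.$$

Let $\mathcal G$ be the parameter that counts handles. The choice

$$r=2,\qquad a=\tfrac12,\qquad \epsilon=\mathcal G/2,\qquad J(z)=P(z^2)\tag{2.2}$$

reproduces the $m$-th multicritical DT Hamiltonian of [10] term by term. Pure DT is the case $m=2$, $\mu_2=3\mu/8$. Throughout, $\xi=z^r$ and $\theta(z)=az^{2-2r}$.

#### 2.1.2 Amplitudes and Schwinger-Dyson equation

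The Hamiltonian preserves the space of polynomial states. Hence

$$Z=\langle{\rm vac}|e^{-TH}\exp\Big(\sum_{\ell\ge1} j_\ell\phi_\ell^\dagger\Big)|{\rm vac}\rangle$$

is a well-defined formal series in $T$ and $j$. Write

$$\log Z=\sum_{h\ge0,\,N\ge1}\frac{\epsilon^{h+N-1}}{N!}\sum_{\boldsymbol\ell}f^{(h)}_N(\boldsymbol\ell;T)\prod_i j_{\ell_i},\qquad u_N^{(h)}=\sum_{\boldsymbol\ell}f_N^{(h)}(\boldsymbol\ell;T)\prod_iz_i^{-\ell_i-1}.\tag{2.3}$$

Set $\tilde u_1^{(0)}=J+u_1^{(0)}$, and $\tilde u=u$ otherwise. Let $\Pi$ retain the monomials in which every $z_i$ has exponent at most $-2$. With $I=\{1,\dots,N\}$ and $L=I\setminus\{i,j\}$, the time-dependent SD equation is

$$\begin{aligned}\partial_Tu_N^{(h)}={}&-\Pi\sum_i\partial_{z_i}\Big(\theta(z_i)\,q_N^{(h)}(z_i;z_{I\setminus i})\Big)+\delta_{r,2}S_N^{(h)}\\&-2\Pi\sum_{i<j}\partial_{z_i}\partial_{z_j}\frac{\theta(z_i)\tilde u^{(h)}_{N-1}(z_i,z_L)-\theta(z_j)\tilde u^{(h)}_{N-1}(z_j,z_L)}{z_i-z_j},\end{aligned}\tag{2.4}$$

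with $u_N^{(h)}=0$ at $T=0$. Here

$$q_N^{(h)}(z;z_K)=u_{N+1}^{(h-1)}(z,z,z_K)+\sum_{\substack{h_1+h_2=h\\K_1\sqcup K_2=K}}\tilde u^{(h_1)}_{|K_1|+1}(z,z_{K_1})\,\tilde u^{(h_2)}_{|K_2|+1}(z,z_{K_2}),$$

and the only nonzero $S_N^{(h)}$ are

$$S_1^{(1)}=\frac1{2z_1^5},\qquad S_3^{(0)}=\frac{2}{(z_1z_2z_3)^2}\sum_i\frac1{z_i}.$$

To derive (2.4), replace $\phi_\ell$ by $j_\ell$ and $\phi_\ell^\dagger$ by $\partial/\partial j_\ell$ in (2.1), with the $j$'s on the left. The resulting operator gives $\partial_TZ$. Its first sum produces $q$, and its last term produces $S$. Its second sum produces the divided differences through

$$\sum_{\substack{\ell+n=p\\ \ell,n\ge1}}z_1^{-\ell}z_2^{-n}=\frac{z_2^{1-p}-z_1^{1-p}}{z_1-z_2}.$$

Each mode equation in (2.4) has finitely many terms. The system therefore has a unique formal solution in $T$, which also justifies the powers of $\epsilon$ in (2.3).

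For $(h,N)\ne(0,1)$, equation (2.4) is linear in $u_N^{(h)}$:

$$\partial_Tu_N^{(h)}=-\Pi\sum_i\partial_{z_i}\big(V(z_i)u_N^{(h)}\big)+\text{source},\qquad V:=2\theta\,\tilde u_1^{(0)}.\tag{2.5}$$

The source involves only amplitudes with smaller $2h+N$.

#### 2.1.3 Large-time amplitudes and topological recursion

A *one-cut solution* is a function $F=M(\xi)\sqrt{\sigma(\xi)}$ with $z^{r-1}F=J+O(z^{-2})$. Here $M$ is a polynomial and $\sigma$ is monic of degree $3-r$. The solution is *regular* if the zeros of $\sigma$ are simple and are not zeros of $M$.

The corresponding curve is a sphere with a coordinate $\eta$ and a sheet involution $\eta\mapsto\eta^*$. Put

$$\omega_1^{(0)}=\frac1rF\,d\xi,\qquad\omega_2^{(0)}=B=\frac{d\eta_1d\eta_2}{(\eta_1-\eta_2)^2}.$$

Define the other $\omega_N^{(h)}$ by the CEO recursion with kernel

$$\frac{\int_{\eta^*}^{\eta}B(\cdot,\eta_1)}{2\big(\omega_1^{(0)}(\eta)-\omega_1^{(0)}(\eta^*)\big)}.$$

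For DT, the differentials of [10] are $2^{1-h}\omega^{(h)}_N$. The expansion

$$\omega_N^{(h)}=\Big(\bar u_N^{(h)}+\delta_{h,0}\delta_{N,1}J+\frac{\delta_{h,0}\delta_{N,2}}{(z_1-z_2)^2}\Big)dz_1\cdots dz_N$$

at $z_i=\infty$ defines $\bar u_N^{(h)}$ and its coefficients $\bar f_N^{(h)}(\boldsymbol\ell)$.

**Proposition 2.1.** *For every regular one-cut solution, the $\bar u_N^{(h)}$ form a stationary solution of (2.4).*

This is in substance the result of [10]. Appendix A proves it in the form used here.

**Definition.** We say that $H$ *relaxes to $F$ at rate $\delta$* if every $f_N^{(h)}(\boldsymbol\ell;T)$ converges for small $T$, continues analytically along $[0,\infty)$, and satisfies

$$f_N^{(h)}(\boldsymbol\ell;T)=\bar f_N^{(h)}(\boldsymbol\ell)+O(e^{-\delta T}).$$

The implied constant may depend on $h$, $N$ and $\boldsymbol\ell$.

**Theorem 2.2.** *For every $\mu>0$, pure DT relaxes to*

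$$F=\Big(\xi-\frac{\sqrt\mu}2\Big)\sqrt{\xi+\sqrt\mu}$$

*at every rate $\delta<\sqrt6\,\mu^{1/4}$.*

In particular, amplitudes containing an even mode tend to zero, as anticipated in [4].

The proof uses a criterion common to both pure models. Let $y=V\,d\xi/dz$. For $m=2$ one has $y^2=U(\xi)+c\,f_1^{(0)}(1;T)+O(z^{-1})$, with a fixed polynomial $U$ and a constant $c$. The disk equation in (2.4) therefore closes:

$$\partial_Ty+y\,\partial_\xi y=\tfrac12U'(\xi),\qquad y(\xi,0)=y_0(\xi).\tag{2.6}$$

Its characteristics $X(s,T)$ satisfy

$$\ddot X=\tfrac12U'(X),\qquad X(s,0)=s,\qquad\dot X(s,0)=y_0(s).$$

They have the conserved quantity $\dot X^2-U(X)=E(s)$, where $E=y_0^2-U$.

**Proposition 2.3.** *Consider pure DT or pure CDT. Let $\xi_*>0$ be a zero of $U'$ with $U''>0$ on $[\xi_*,\infty)$, and suppose that $\bar y^2=U-U(\xi_*)$ defines a regular one-cut solution. Assume that there is $s_c>0$ with the following properties.*

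1. *$X(s_c,T)$ stays positive and tends to $\xi_*$, and $E'(s_c)\ne0$.*
2. *For $s>s_c$, $X(s,T)$ stays positive and reaches $+\infty$ at a finite time $\tau(s)$, with $\tau'(s)<0$.*
3. *$\partial_sX>0$ for $s\ge s_c$ and $0\le T<\tau(s)$, where $\tau(s_c)=\infty$.*

*Then $H$ relaxes to this solution at every rate $\delta<\lambda:=\sqrt{U''(\xi_*)/2}$. Moreover, $c\,f_1^{(0)}(1;\tau(s))=E(s)$.*

The proof is in Appendix B.

*Proof of Theorem 2.2.* In pure DT, $c=8$ and

$$U=4\xi^3-3\mu\xi,\qquad y_0=2\xi^{3/2}-\tfrac34\mu\,\xi^{-1/2},\qquad E(s)=\frac{9\mu^2}{16s}.$$

Take $\xi_*=\sqrt\mu/2$. Then $U-U(\xi_*)=4F^2$ and $\lambda^2=6\sqrt\mu$.

The equation $E(s)=-U(\xi_*)$ gives $s_c=9\sqrt\mu/16>\xi_*$, and $y_0(s_c)<0$. This trajectory moves left along the separatrix to $\xi_*$, which proves condition 1.

For $s>s_c$ we have $U(X)\ge-E(s)>U(\xi_*)$. Thus $X$ stays a positive distance to the right of $\xi_*$, where $\ddot X$ is bounded below by a positive constant. Since $U$ is cubic, $X$ reaches $+\infty$ in finite time.

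The function $Y=\partial_sX$ satisfies $\ddot Y=12XY$, with $Y(0)=1$ and $\dot Y(0)=y_0'(s)>0$. Hence $Y\ge1$, which proves condition 3.

Finally, $X=\wp(T-\tau(s))$ is a Weierstrass function with invariants $g_2=3\mu$ and $g_3=-E(s)$. Its Laurent expansion gives

$$Y=-\tau'(s)\dot X+O\big((T-\tau)^4\big).$$

Since $Y\ge1$ and $\dot X\to+\infty$, we obtain $\tau'(s)<0$. This proves condition 2. ∎

As a check, $\tau(s)\sim s^{-1/2}$ for large $s$, so $f_1^{(0)}(1;T)\sim\mu_2^2T^2/2$ for small $T$. This agrees with the direct expansion of $e^{-TH}$. As $T\to\infty$, the same amplitude tends to $E(s_c)/8=\mu^{3/2}/8$, the coefficient of $\xi^{-3/2}$ in $F$.

### 2.2 Multicritical DT

#### 2.2.1 Formulation

We now take (2.2) with $m\ge3$. The disk equation no longer closes as in (2.6), because the part removed by $\Pi$ depends on the unknown amplitudes. Define

$$M_0(\xi)=\frac{P(\xi)-P(0)}{\xi},\qquad v(z)=M_0(z^2).$$

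Neither depends on $\mu_m$.

#### 2.2.2 Large-time amplitudes and topological recursion

Assume that $M_0(0)\ne0$, that $M_0$ has a positive zero, and that its smallest positive zero $\xi_1$ is simple. These conditions hold on a nonempty open set for every $m\ge3$. The orbit of $\dot z=v(z)$ starting at $0$ then tends to one of the points $z_*=\pm\sqrt{\xi_1}$, and

$$\kappa:=-v'(z_*)=2\sqrt{\xi_1}\,|M_0'(\xi_1)|>0.$$

For $\sigma=\xi+\alpha$, the one-cut condition says that $P(\xi)/\sqrt{\xi(\xi+\alpha)}$ has no $\xi^{-1}$ term at infinity. The polynomial $M$ is the polynomial part of this function. The condition reads

$$P(0)-\tfrac12M_0(0)\,\alpha+O(\alpha^2)=0.$$

For small $\mu_m$ it has a unique small root,

$$\alpha=\frac{2P(0)}{M_0(0)}+O(\mu_m^2),\tag{2.7}$$

and the resulting solution is regular.

**Theorem 2.4.** *Fix $\mu_2,\dots,\mu_{m-1}$ as above, and let $0<\delta<\kappa$. For all sufficiently small $|\mu_m|$, including $\mu_m=0$, the $m$-th multicritical DT relaxes at rate $\delta$ to the one-cut solution (2.7). The bound on $|\mu_m|$ is independent of $h$, $N$ and $\boldsymbol\ell$.*

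The proof is in Appendix C.

#### 2.2.3 Relation between multicritical DT and the $(2,2m-1)$ minimal string

Let $\nu=m-\frac12$ and $\mu>0$. The disk amplitude of the minimal string is the Chebyshev function

$$F_{\rm conf}=2^{1-\nu}\mu^{\nu/2}\,T_\nu(\xi/\sqrt\mu)=\sum_{k\ge0}c_{\nu-2k}\,\xi^{\nu-2k}+O(\xi^{-\nu}),\qquad c_\nu=1.$$

The conformal couplings of [10] are those for which $P(\xi)/\sqrt\xi$ consists of the terms with exponent at least $-\frac12$.

**Proposition 2.5.** *Let $m\ge3$ be odd. At the conformal couplings, the $m$-th multicritical DT relaxes to $F=M_0(\xi)\sqrt\xi$. Its disk amplitudes $f_1^{(0)}(\ell;T)$ vanish for all $\ell$ and $T$, whereas the minimal string has $\bar f_1^{(0)}(1)=c_{-3/2}\ne0$.*

*Proof.* For odd $m$, the exponents $\nu-2k$ are congruent to $\frac12$ modulo 2. Hence $\mu_m=0$, and $\Omega:=P/\sqrt\xi=M_0\sqrt\xi$. Then $\theta J^2$ is a polynomial, so $u_1^{(0)}=0$ solves (2.4).

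The operator $\mathcal D=(\mu-\xi^2)\partial_\xi^2-\xi\partial_\xi+\nu^2$ annihilates $F_{\rm conf}$, and

$$\mathcal D\xi^p=(\nu^2-p^2)\xi^p+\mu\,p(p-1)\xi^{p-2}.$$

The resulting recurrence shows that $M_0(0)=c_{1/2}$ and $c_{-3/2}$ are nonzero. It also gives

$$\mathcal D\Omega=-\tfrac14\mu M_0(0)\,\xi^{-3/2}.$$

Put $\xi=\sqrt\mu\sin\vartheta$ and $\psi(\vartheta)=\Omega/M_0(0)$. Then $\psi''+\nu^2\psi<0$ on $(0,\pi/2)$, and $\psi$ behaves as a positive multiple of $\sqrt\vartheta$ near $0$.

The function $\psi'\sin\nu\vartheta-\nu\psi\cos\nu\vartheta$ vanishes as $\vartheta\to0$ and decreases strictly on $(0,\pi/\nu)$. Since $\pi/\nu<\pi/2$, it follows that $\psi(\pi/\nu)<0$. So $\psi$ has a first positive zero.

If this zero were multiple, positivity of $\psi$ to its left would give $\psi''\ge0$ there. This contradicts the differential inequality. Theorem 2.4 therefore applies, with $\alpha=0$. ∎

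For example, take $m=3$, so that $\mu_2=5\mu/8$ and $\mu_3=0$. The limit is $F=(\xi^2-\mu_2)\sqrt\xi$. Let $x(T)$ solve $\dot x=x^4-\mu_2$ with $x(0)=0$. Integrating (2.5) gives the torus amplitude

$$f_1^{(1)}(\ell;T)=\frac1{48\mu_2^4}\Big[\partial_t^3\,x(t)^\ell\Big]_{t=0}^{t=T}\ \longrightarrow\ \frac{\delta_{\ell,3}}{8\mu_2}.$$

The CEO recursion for this curve gives the same value, since $\omega_1^{(1)}=dz/(8\mu_2z^4)$.

## 3 Causal Dynamical Triangulations (CDT)

### 3.1 Pure CDT

#### 3.1.1 Formulation

The $m$-th multicritical CDT Hamiltonian of [10] is (2.1) with

$$r=1,\qquad a=g,\qquad\epsilon=\mathcal G,\qquad J(z)=\frac{P(z)}{2g}+\frac1z.\tag{3.1}$$

For $m=2$, equation (2.6) holds with $c=4g$ and

$$U=(\xi^2-\mu_2)^2+4g\xi,\qquad y_0=\xi^2-\mu_2+\frac{2g}\xi,\qquad E(s)=\Big(\mu_2-\frac{2g}s\Big)^2-\mu_2^2.$$

Let $\mu_2>0$ and $0<g<g_c:=2(\mu_2/3)^{3/2}$. The matrix-model branch [6,10] is

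$$F=\frac{\xi-\xi_*}{2g}\sqrt{(\xi+\xi_*)^2-\frac{2g}{\xi_*}},\tag{3.2}$$

where $\xi_*$ is the largest root of $\xi^3-\mu_2\xi+g$. It is regular and satisfies $(2gF)^2=U-U(\xi_*)$.

#### 3.1.2 Large-time amplitudes and topological recursion

**Theorem 3.1.** *Let $\mu_2>0$ and $g_*=g_c/\sqrt2=\sqrt{2\mu_2^3/27}$.*

1. *If $0<g<g_*$, pure CDT relaxes to (3.2) at every rate $\delta<\lambda=\sqrt{6\xi_*^2-2\mu_2}$.*
2. *If $g=g_*$, all amplitudes continue along $[0,\infty)$, but $f_2^{(0)}(1,1;T)$ does not tend to its CEO value.*
3. *If $g>g_*$, the derivative $\partial_Tf_1^{(0)}(1;T)$ diverges at a finite positive time.*

*Proof.* The polynomial $U(\xi)-\mu_2^2=\xi(\xi^3-2\mu_2\xi+4g)$ takes a negative value on $(0,\infty)$ exactly when $g<g_*$.

*Part 1.* Here $\xi_*$ is the unique minimum point of $U$ on $[0,\infty)$, with $0<U(\xi_*)<\mu_2^2$. Also $\xi_*^2>2\mu_2/3$, which gives $\xi_*>2g/\mu_2$.

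On $[2g/\mu_2,\infty)$ the function $E$ increases from $-\mu_2^2$ to $0$. So there is a unique $s_c>2g/\mu_2$ with $E(s_c)=-U(\xi_*)$, and $E'(s_c)>0$. Since

$$E(\xi_*)+U(\xi_*)=y_0(\xi_*)^2=g^2/\xi_*^2>0,$$

we have $s_c<\xi_*$. It follows that $y_0^2=U+E>0$ on $[s_c,\infty)$, and hence $y_0>0$ there.

All these trajectories move right, according to $T=\int_s^X(U+E(s))^{-1/2}dx$. The one with $s=s_c$ tends to $\xi_*$, and the others reach infinity in finite time. Differentiation in $s$ gives

$$\frac{\partial_sX}{\dot X}=\frac1{y_0(s)}+\frac{E'(s)}2\int_s^X\frac{dx}{(U(x)+E(s))^{3/2}}>0.\tag{3.3}$$

With $X=\infty$, the right side equals $-\tau'(s)$. Proposition 2.3 now applies.

*Part 2.* Now $s_c=2g/\mu_2<\xi_*$, and $E-E(s_c)$ has a double zero at $s_c$. Formula (3.3) remains valid for $s>s_c$, so Step 1 of Appendix B constructs all amplitudes for $T\ge0$. Let $s(T)$ be the inverse function of $\tau$.

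By (2.4), the differential $\big(u_2^{(0)}+(z_1-z_2)^{-2}\big)dz_1dz_2$ is transported along characteristics without a source. It therefore equals $ds_1ds_2/(s_1-s_2)^2$.

The label $s$ of the point $\zeta=1/z$ at time $T$ satisfies

$$\tau(s)=T+\zeta+\tfrac13\mu_2\zeta^3+O(\zeta^4).$$

The chain rule for the Schwarzian derivative gives

$$f_2^{(0)}(1,1;T)=\frac{\mu_2}3+\frac16\{s,T\}.$$

The CEO value is $g/(2\xi_*)=\mu_2/3-\lambda^2/12$. Convergence to it would mean $\{s,T\}\to-\lambda^2/2$.

Suppose that this holds. Then the positive function $\psi=|\dot s|^{-1/2}$ satisfies $\ddot\psi=(\lambda^2/4+o(1))\psi$, so $\dot\psi/\psi\to\pm\lambda/2$. Integrability of $\dot s$ selects the plus sign, and hence $\log(s-s_c)\sim-\lambda T$.

On the other hand, the part of the integral for $\tau$ near $x=\xi_*$ gives

$$\tau(s)=-\frac1\lambda\log\big(E(s)-E(s_c)\big)+O(1)=-\frac2\lambda\log(s-s_c)+O(1).$$

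The two estimates contradict each other.

*Part 3.* Now $U(x)+E(s)>0$ for all $x,s>0$, and $y_0>0$. Thus

$$\tau(s)=\int_s^\infty\frac{dx}{\sqrt{U(x)+E(s)}}$$

is positive and analytic on $(0,\infty)$. It tends to zero at both ends, so it has a critical point.

By the formula for $\tau'$ obtained from (3.3), $\tau'<0$ wherever $E'\ge0$. The largest critical point $s_1$ therefore satisfies $s_1<2g/\mu_2$ and $E'(s_1)\ne0$.

For $s>s_1$, the construction of the disk amplitude at $\zeta=0$ in Appendix B requires only $\tau'\ne0$. It gives $f_1^{(0)}(1;\tau(s))=E(s)/(4g)$. The time derivative $E'/(4g\tau')$ diverges as $s\downarrow s_1$. ∎

At $g=g_*$, the right end of the cut in (3.2) reaches $\xi=0$. For $g_*<g<g_c$, the stationary solution is still regular, but the vacuum evolution becomes singular before reaching it. This is compatible with [16], where the process is continued by reinjection and convergence is understood weakly rather than for moments.

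### 3.2 Multicritical CDT

#### 3.2.1 Formulation

Take (3.1) with any $m\ge2$, and put $v=P$. At $g=0$, equation (2.1) gives

$$f_1^{(0)}(\ell;T)=x(T)^\ell,\qquad\dot x=v(x),\qquad x(0)=0.\tag{3.4}$$

Assume that $x(T)$ tends to a zero $z_*$ of $v$ with $\kappa:=-v'(z_*)>0$.

#### 3.2.2 Large-time amplitudes and topological recursion

Write $\sigma=(\xi-p)^2-b$, and let $2gM$ be the polynomial part of $P/\sqrt\sigma$. The one-cut condition requires the coefficients of $(\xi-p)^{-1}$ and $(\xi-p)^{-2}$ in $P/\sqrt\sigma$ to be $0$ and $-2g$:

$$P(p)+O(b)=0,\qquad\tfrac12bP'(p)+O(b^2)=-2g.$$

The implicit function theorem gives a unique solution near $(p,b)=(z_*,0)$, with

$$p=z_*+O(g),\qquad b=4g/\kappa+O(g^2).\tag{3.5}$$

It is regular for small $g\ne0$.

**Theorem 3.2.** *Fix $\mu_2,\dots,\mu_m$ as above, and let $0<\delta<\kappa$. For all sufficiently small real $g\ne0$, the $m$-th multicritical CDT relaxes at rate $\delta$ to the one-cut solution (3.5). The bound on $|g|$ is independent of $h$, $N$ and $\boldsymbol\ell$.*

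The proof is in Appendix C.

Consider the family $\mu_2=\dots=\mu_{m-1}=0$, $\mu_m>0$, studied in [8,10]. For even $m$ we have $z_*=-\mu_m^{1/m}$, and the theorem confirms the branch chosen there. For odd $m$, equation (3.4) is $\dot x=x^m+\mu_m$, whose solution blows up in finite time. In that case (1.1) fails to exist already at order $g^0$.

## Appendix A. Proof of Proposition 2.1

Let $w_N^{(h)}=\tilde u_N^{(h)}+\delta_{h,0}\delta_{N,2}(z_1-z_2)^{-2}$. Define $Q_N^{(h)}$ by the formula for $q_N^{(h)}$, with $w$ in place of $u$ and $\tilde u$. On the diagonal use the convention

$$w_2^{(0)}(z,z)=u_2^{(0)}(z,z)+\frac{\delta_{r,2}}{4z^2}.$$

This amounts to subtracting $d\xi_1d\xi_2/(\xi_1-\xi_2)^2$. The right side of (2.4) is then

$$-\Pi\sum_i\partial_{z_i}\big(\theta(z_i)Q_N^{(h)}(z_i;z_{I\setminus i})\big).\tag{A.1}$$

Indeed, terms with one double pole combine into the divided differences, and the diagonal convention produces $S_1^{(1)}$. Terms with two double poles occur only for $(h,N)=(0,3)$. They produce $\delta_{r,2}S_3^{(0)}$, by the residue theorem applied to $2\theta(z)\prod_i(z-z_i)^{-2}$.

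Now insert the CEO differentials, and put $W_N^{(h)}=\omega_N^{(h)}/\prod_id\xi_i$. We use the following standard properties [12,18].

- For $2h+N\ge3$, the differentials are symmetric and have poles only at ramification points.
- Each $W_N^{(h)}$ is odd under $\eta_i\mapsto\eta_i^*$, except that $W_2^{(0)}(\eta_1,\eta_2)+W_2^{(0)}(\eta_1^*,\eta_2)=(\xi_1-\xi_2)^{-2}$.
- The following function, with all terms included, is regular at the ramification points:

$$\mathcal P=W_{N+1}^{(h-1)}(\eta,\eta^*,\eta_K)+\sum W^{(h_1)}_{|K_1|+1}(\eta,\eta_{K_1})\,W^{(h_2)}_{|K_2|+1}(\eta^*,\eta_{K_2}).$$

Thus $\mathcal P$ is rational in $\xi$, with poles only at infinity and at the $\xi_j$, $j\in K$. Its principal part at $\xi_j$ is

$$\partial_{\xi_j}\frac{W^{(h)}_{N-1}(\eta_j^*,\eta_{K\setminus j})}{\xi-\xi_j}.$$

Let $\mathcal Q_i$ be $Q_N^{(h)}(z_i;z_{I\setminus i})$ divided by $\xi'(z_i)^2\prod_{j\ne i}\xi'(z_j)$. Oddness and the partial fraction expansion of $\mathcal P$ give

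$$\mathcal Q_i=p_i+\sum_{j\ne i}\partial_{\xi_j}\frac{W^{(h)}_{N-1}(\eta_i,\eta_L)-W^{(h)}_{N-1}(\eta_j^*,\eta_L)}{\xi_i-\xi_j},$$

where $p_i$ is a polynomial in $\xi_i$. Only terms containing $W_1^{(0)}$ contribute to $p_i$, so its coefficients are Laurent series in the remaining $z_j$.

In $\sum_i\partial_{\xi_i}\mathcal Q_i$, the terms $(i,j)$ and $(j,i)$ cancel by oddness. For $(h,N)=(0,3)$ there is an additional term,

$$-\partial_{\xi_1}\partial_{\xi_2}\partial_{\xi_3}\sum_{\{i,j,k\}=\{1,2,3\}}\frac1{(\xi_i-\xi_j)(\xi_j-\xi_k)},$$

where the sum runs over all orderings and vanishes identically.

Since $\theta\,\xi'(z)^2$ is constant, (A.1) is a multiple of $\Pi\big(\prod_j\xi'(z_j)\sum_i\partial_{\xi_i}p_i\big)$. This is zero, because the $i$-th term is polynomial in $z_i$. ∎

## Appendix B. Proof of Proposition 2.3

**Step 1: existence for all times.** In the coordinate $\zeta=1/z$, outgoing trajectories obey $\dot\zeta=-\sqrt{R(\zeta,E)}$, where

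$$R=1-\tfrac34\mu\zeta^4+\tfrac14E\zeta^6\quad\text{(DT)},\qquad R=(1-\mu_2\zeta^2)^2+4g\zeta^3+E\zeta^4\quad\text{(CDT)}.$$

Also, $E$ is a polynomial in $1/s$. The flow is therefore holomorphic through $\zeta=0$. This includes the label $s=\infty$, for which $\tau=0$.

By continuous dependence on $s$, we have $\tau(s)\to\infty$ as $s\downarrow s_c$. Hence $\tau$ maps $(s_c,\infty]$ bijectively onto $[0,\infty)$.

The map from labels to positions is locally biholomorphic along every trajectory. At finite positions this is condition 3. At $\zeta=0$ it follows from $\partial_s\zeta=\tau'(s)\ne0$.

Let $\mathcal E(\zeta,T)$ be $E$ evaluated at the label. Then $y^2=U+\mathcal E$, and $y$ solves (2.6). The identity $y-y_0=(\mathcal E-E)/(y+y_0)$ gives $u_1^{(0)}=O(z^{-2})$. Evaluation at $\zeta=0$ gives $c\,f_1^{(0)}(1;\tau(s))=E(s)$.

For $m=2$, $V$ is a quadratic polynomial plus $O(z^{-1})$. Therefore $\Pi$ acts trivially in (2.4) for $(h,N)\ne(0,1)$. Equation (2.5) is then a transport equation for $u_N^{(h)}dz_1\cdots dz_N$ along $V\partial_z$.

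Its source is formed from lower amplitudes by products, derivatives, restrictions to diagonals and divided differences. As a multidifferential, it is holomorphic near each diagonal point $(z,\dots,z)$ with $z\ne0$, including $z=\infty$. Only germs at such points are needed.

Integration along characteristics now constructs all amplitudes by induction on $2h+N$. Their Taylor coefficients at $\zeta_i=0$ are analytic in $T\ge0$ and solve (2.4) with zero initial data. They are therefore the $f_N^{(h)}$.

**Step 2: contraction near $\xi_*$.** Continue $\bar y$ analytically through $\xi_*$ from the right, so that $\bar y'(\xi_*)=\lambda$. Fix $\delta<\delta'<\lambda$. Choose a closed interval $\mathcal I\subset(0,\infty)$ around $\xi_*$ that contains no branch point and on which $\bar y'>\delta'$ and $U''>0$.

The function $Y=\partial_sX>0$ satisfies

$$\ddot Y=\tfrac12U''(X)Y,\qquad\dot X\dot Y-\ddot XY=\tfrac12E'(s).$$

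For $s=s_c$, it is convex at late times. If $\dot Y\le0$ at all late times, then $Y$ and $\dot Y$ are bounded. The second identity would then give $E'(s_c)=0$. So there is a time $T_1$ with $\dot Y(T_1)>0$, after which $X(s_c,T)$ stays in the interior of $\mathcal I$.

Take $s>s_c$ close to $s_c$. By condition 3, the trajectory remains in $\mathcal I$ from $T_1$ until it reaches the right endpoint, at a time $T_2(s)$. On $[T_1,T_2]$, convexity gives

$$y_1:=\partial_\xi y=\dot Y/Y>0.$$

All estimates below are uniform in such $s$.

Along the trajectory put $\Delta_0=y-\bar y(X)$ and $\Delta_1=y_1-\bar y'(X)$. Equation (2.6) gives

$$\dot\Delta_0=-\bar y'\Delta_0,\qquad\dot\Delta_1=-(y_1+\bar y')\Delta_1-\bar y''\Delta_0.$$

Both are therefore $O(e^{-\delta T})$, and $y_1\ge\delta'-O(e^{-\delta T})$.

Consider the remaining Taylor coefficients in $\xi$, at the moving point, of $y$ and of $u_N^{(h)}/\prod_i\xi'(z_i)$ with $(h,N)\neq(0,1)$. Order them first by $2h+N$ and then by total degree $k$. Each coefficient $\beta$ obeys

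$$\dot\beta=-(k+N)\,y_1\,\beta+\Psi,$$

with $N=1$ for the coefficients of $y$. Here $\Psi$ is a polynomial in finitely many earlier coefficients, and depends analytically on $X$.

By Proposition 2.1 and analytic continuation along the real axis, the stationary coefficient $\bar\beta(\xi)$ obeys

$$\bar y\,\bar\beta'=-(k+N)\,\bar y'\bar\beta+\bar\Psi.$$

Subtracting and using induction, we find

$$\frac d{dT}\big(\beta-\bar\beta(X)\big)=-(k+N)\,y_1\big(\beta-\bar\beta(X)\big)+O(e^{-\delta T}).$$

Thus $\beta-\bar\beta(X)=O(e^{-\delta T})$ on $[T_1,T_2]$.

**Step 3: transport to infinity.** After $T_2$, the trajectory is outgoing and reaches $\zeta=0$ within a bounded time. Use $\zeta$ as the independent variable on this last interval.

The function $\mathcal E$ is transported by $-\sqrt{R(\zeta,\mathcal E)}\,\partial_\zeta$. Consequently, any finite set of Taylor coefficients of $\mathcal E$ and of the multidifferentials belongs to a finite closed system of analytic differential equations. This system is regular up to $\zeta=0$.

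The stationary coefficients solve the same system on the whole closed interval. By Step 2, the two initial values differ by $O(e^{-\delta T_2})$. Gronwall's inequality gives the same bound at $\zeta=0$. Since $\tau(s)-T_2(s)$ is bounded, this proves the proposition. ∎

## Appendix C. Proof of Theorems 2.4 and 3.2

Let $\gamma$ denote the small coupling, namely $\mu_m$ for DT and $g$ for CDT. Let $\bar V=2\theta(J+\bar u_1^{(0)})$. The branches (2.7) and (3.5) have two properties as $\gamma\to0$.

- For all $(h,N)$ simultaneously, the singularities of $\bar u_N^{(h)}$ in each variable lie in an arbitrarily small neighbourhood of the segment joining $0$ and $z_*$.
- Away from this segment, $\bar V-v\to0$ and $a\,\bar u_1^{(0)}\to0$ locally uniformly.

**Step 1: invariant domains.** Let $\Phi_t$ be the complex flow of $v$. On the basin of attraction of $z_*$, the Koenigs coordinate

$$\chi(z)=\lim_{t\to\infty}e^{\kappa t}\big(\Phi_t(z)-z_*\big)$$

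is holomorphic and injective, and $\chi\circ\Phi_t=e^{-\kappa t}\chi$.

Fix a sufficiently small $\rho_0>0$. For $0<\rho\le3$, let $D_\rho$ be the preimage under $\chi$ of the $\rho\rho_0$-neighbourhood of the segment joining $0$ and $\chi(0)$. Write $\Gamma_\rho=\partial D_\rho$ and $O_\rho=\mathbb P^1\setminus\overline{D_\rho}$. Take $\gamma$ so small that all stationary singularities lie in $D_{1/2}$.

The set $\chi(D_\rho)$ is convex and contains a disk about $0$. With $\hat t=\min(t,1)$ and $x\in\Gamma_\rho$, it follows that $\Phi_t(x)$ lies in $\overline{D_\rho}$, at distance at least $c\hat t$ from $O_\rho$. Also $|\Phi_t(x)-x|\le C\hat t$. Hence, uniformly for $1\le\rho\le3$ and $z\in O_\rho$,

$$|z-\Phi_t(x)|\ge c\big(|z-x|+\hat t\,\big),\qquad|\Phi_t'(x)|\le Ce^{-\kappa t}.\tag{C.1}$$

**Step 2: an estimate without loss of derivatives.** For continuous $A$ on $\Gamma_\rho\times[0,\infty)$, define

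$$\|A\|=\sup_{T\ge0}e^{\delta T}\|A(\cdot,T)\|_{C^{1/2}(\Gamma_\rho)},$$

$$(\mathcal KA)(z,T)=\int_0^Tdt\oint_{\Gamma_\rho}\frac{dx}{2\pi i}\,\frac{A(x,T-t)\,\Phi_t'(x)}{(z-\Phi_t(x))^2}.$$

We claim that $\|\mathcal KA\|\le C\|A\|$, with $C$ uniform for $1\le\rho\le3$.

Let $x_z$ be a point of $\Gamma_\rho$ nearest to $z$, at distance $d_z$. For $n=2,3$, the integral of $\Phi_t'(x)(z-\Phi_t(x))^{-n}$ around $\Gamma_\rho$ vanishes. We may therefore replace $A(x)$ by $A(x)-A(x_z)$. By (C.1), the contour integral with exponent $n$ is bounded by

$$C\|A\|\,e^{-\delta(T-t)-\kappa t}\,(d_z+\hat t\,)^{3/2-n}.$$

Integration over $t$, using $\delta<\kappa$, gives

$$|\mathcal KA|\le C\|A\|e^{-\delta T},\qquad|\partial_z\mathcal KA|\le C\|A\|e^{-\delta T}d_z^{-1/2}.$$

By the Hardy-Littlewood criterion, the second estimate bounds the $C^{1/2}$ norm on the closed exterior. This proves the claim.

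Pairing $\mathcal KA$ with a polynomial $p$ replaces its kernel by $(p\circ\Phi_t)'(x)$. Moreover, $\partial_t(p\circ\Phi_t)=(vp')\circ\Phi_t$. So if $A$ extends holomorphically to $O_\rho$, apart from a pole at infinity, then $d=\mathcal KA$ solves

$$\partial_Td=-\Pi\,\partial_z(vd+A),\qquad d(0)=0.$$

**Step 3: the disk.** By Proposition 2.1, the difference $d=u_1^{(0)}-\bar u_1^{(0)}$ must solve

$$\partial_Td=-\Pi\,\partial_z\big(vd+(\bar V-v)d+\theta d^2\big),\qquad d(0)=-\bar u_1^{(0)}.$$

Let $A_0$ be the primitive of $\bar u_1^{(0)}$ that vanishes at infinity, and put

$$d_0(z,T)=\oint_{\Gamma_1}\frac{dx}{2\pi i}\,\frac{A_0(x)\Phi_T'(x)}{(z-\Phi_T(x))^2}.$$

This solves $\partial_Td_0=-\Pi\partial_z(vd_0)$ with the required initial value. In the norm on $\Gamma_2$, we have $\|d_0\|\le C\sup_{\Gamma_1}|A_0|$, so $|a|\,\|d_0\|\to0$ as $\gamma\to0$.

Since $C^{1/2}$ is a Banach algebra, for small $\gamma$ the map

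$$d\longmapsto d_0+\mathcal K\big((\bar V-v)d+\theta d^2\big)$$

is a contraction of the ball $\|d\|\le2\|d_0\|$. Its fixed point is a global solution, holomorphic on $O_2$, with $d=O(e^{-\delta T})$.

Furthermore, $V-v=\bar V-v+2\theta d$ tends to zero in $C^{1/2}(\Gamma_\rho)$ as $\gamma\to0$. This is uniform in $T\ge0$ and $2\le\rho\le3$.

**Step 4: all other amplitudes.** Fix $\delta<\delta'<\kappa$. For $2<\rho'<\rho\le3$ and $x\in\Gamma_{\rho'}$, solve

$$\Lambda(z,x;T,t)=\frac{\Phi'_{T-t}(x)}{(z-\Phi_{T-t}(x))^2}+\mathcal K_t\big((V-v)\Lambda\big)$$

on $\Gamma_\rho$. Here $\mathcal K_t$ is $\mathcal K$ with initial time $t$.

By Step 2 with rate $\delta'$, the Neumann series converges for small $\gamma$. The required smallness is independent of $\rho$ and $\rho'$, and no further smallness will be needed. On $O_\rho$ the solution satisfies

$$\partial_T\Lambda=-\Pi\partial_z(V\Lambda),\qquad\Lambda|_{T=t}=\frac1{(z-x)^2},\qquad|\Lambda|\le C_{\rho,\rho'}e^{-\delta'(T-t)}.\tag{C.2}$$

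Assume inductively that each lower amplitude is holomorphic on $O_2$ in every variable and differs from its stationary value by $O(e^{-\delta T})$, locally uniformly. Products, derivatives, diagonal restrictions, divided differences and $\Pi$ preserve such estimates. Hence $d=u_N^{(h)}-\bar u_N^{(h)}$ must solve

$$\partial_Td=-\Pi\sum_i\partial_{z_i}\big(V(z_i)d\big)+\mathcal R,\qquad d(0)=-\bar u_N^{(h)},$$

where $\mathcal R=O(e^{-\delta T})$ locally uniformly on $O_2^N$, and $\mathcal R=O(z_i^{-2})$ in each variable.

Taking primitives and applying Cauchy's formula, we write

$$\mathcal R(z_I,t)=\oint_{\Gamma_{\rho'}^N}\widehat{\mathcal R}(x_I,t)\prod_i\frac{dx_i}{(z_i-x_i)^2},\qquad\widehat{\mathcal R}=O(e^{-\delta t}).$$

Represent $d(0)$ in the same way, with density $\widehat d$. Then a solution is

$$d=\oint\widehat d\,\prod_i\Lambda(z_i,x_i;T,0)\,dx_i+\int_0^Tdt\oint\widehat{\mathcal R}(x_I,t)\prod_i\Lambda(z_i,x_i;T,t)\,dx_i.$$

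By (C.2), it is $O(e^{-\delta T})$ on $O_\rho^N$. The uniqueness in Step 5 shows that it is independent of $\rho$ and $\rho'$. Letting $\rho\downarrow2$ completes the induction.

**Step 5: identification with the vacuum amplitudes.** We use the abstract Cauchy-Kovalevskaya theorem [19,20]. It concerns an equation in a scale of Banach spaces whose right side is holomorphic in time and in the unknown, with Lipschitz constant bounded by a constant divided by the loss of scale. Such an equation has a local solution holomorphic in time, and this solution is unique among $C^1$ solutions in real time.

For large $R$, take the norms

$$\sum_{\boldsymbol\ell}|f(\boldsymbol\ell)|\,R^{-\ell_1-\dots-\ell_N}.$$

Equation (2.4) is at most quadratic in $u_N^{(h)}$ and contains only one derivative of it. Its Lipschitz constant on bounded sets, from scale $R$ to scale $R'>R$, is therefore $O((R'-R)^{-1})$. By induction on $2h+N$, its coefficients and source are holomorphic in time.

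The theorem applies at every $T\ge0$. Thus the solutions constructed above are unique and analytic on $[0,\infty)$, including at $T=0$. Their Taylor series at $0$ solve (2.4) with zero initial data, so they are the series (2.3). Extracting Laurent coefficients proves both theorems. ∎
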